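\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\vb}{\mathbf b}
\newcommand{\vd}{\mathbf d}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vr}{\mathbf r}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\fopt}{\mathbf f_m^{\mathrm{opt}}}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\spec}{spec}
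\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title{The exact near instance optimality constant\\ of the Lanczos method for matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Hermitian $A$, the Lanczos approximation to $f(A)\vb$ tends to be almost as accurate as the best vector in the Krylov space. For Stieltjes functions, Schweitzer bounded the ratio of the two errors by $1+\kappa(A)^2$, and Chen and Persson found the best constant for this class as a whole. We determine the worst-case ratio in the Euclidean norm exactly, for every function $f$, every Hermitian $A$ and every step $m$, by a formula in divided differences of $f$. It follows that a real analytic $f$ admits a finite constant on an interval if and only if $f^{(m)}$ does not change sign there. For $\exp(-tA)\vb$ we obtain the sharp constant, which is at most $\sqrt{1+0.41\,t(\lmax-\lmin)}$, and for $A^{-\ell}\vb$ we show that the true order is $\sqrt{\ell\kappa(A)}$. For Stieltjes functions we also prove a bound for the individual instance. Its constant is computable from the Lanczos coefficients alone, it implies the two earlier Euclidean bounds, and it is an identity for $f(z)=1/z$.
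\end{abstract}

\section{Introduction}\label{sec:intro}
Vectors of the form $f(A)\vb$, with $A\in\mathbb C^{n\times n}$ Hermitian, are needed in time integration, fractional diffusion, Gaussian sampling and lattice field theory. If $A$ is accessible only through matrix-vector products, the usual way to compute them is the Lanczos method; see \cite{Chen,Saad}.

Let $\|\cdot\|$ be the Euclidean norm, let $\|\vb\|=1$, and write $\Pi_k$ for the polynomials of degree at most $k$. After $m\ge1$ steps, the method has produced an orthonormal basis $V_m=[\vv_1,\dots,\vv_m]$ of $\K_m(A,\vb)=\{p(A)\vb:p\in\Pi_{m-1}\}$, with $\vv_1=\vb$, such that
\begin{equation}\label{eq:lanczos}
AV_m=V_mT_m+\beta_{m+1}\vv_{m+1}\ve_m^*.
\end{equation}
Here $T_m=V_m^*AV_m$ is real and tridiagonal with off-diagonal entries $\beta_2,\dots,\beta_m>0$, and $\ve_j$ is the $j$th unit vector. The \emph{Lanczos approximation} is
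\[
\vf_m=V_mf(T_m)\ve_1 .
\]
Call an eigenvalue of $A$ \emph{active} if $\vb$ has a nonzero component in its eigenspace. The number $M$ of distinct active eigenvalues is the step at which the process terminates, and $\vf_M=f(A)\vb$. We put $\vf_m=f(A)\vb$ for $m>M$.

The best approximation from the same space is $\fopt=V_mV_m^*f(A)\vb$, with error
\[
\eps_m=\min_{\vx\in\K_m(A,\vb)}\|f(A)\vb-\vx\| .
\]
Following \cite{Amsel}, an inequality
\begin{equation}\label{eq:nio}
\|f(A)\vb-\vf_m\|\le C\,\eps_m
\end{equation}
is called a \emph{near instance optimality} guarantee. It passes every convergence result for the best approximation on to the Lanczos method, including results that exploit clustered or isolated eigenvalues. We write $C_m(f,A)$ for the smallest $C\ge1$ such that \eqref{eq:nio} holds for all $\vb$, and set $C_m(f,A)=\infty$ if there is none. The extreme eigenvalues of $A$ are $\lmin$ and $\lmax$, and $\kappa=\kappa(A)=\lmax/\lmin$ if $A$ is positive definite.

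Guarantees of the form \eqref{eq:nio} were proved in \cite{Schweitzer,CP} for Stieltjes functions
\begin{equation}\label{eq:stieltjes}
g(z)=\int_{[0,\infty)}\frac{\mathrm d\mu(t)}{z+t},\qquad \mu\ge0,\quad \int\frac{\mathrm d\mu(t)}{1+t}<\infty,
\end{equation}
and for the functions $zg(z)$. Our main result, Theorem~\ref{thm:main}, gives the exact value of $C_m(f,A)$. It makes no assumption on $f$ and does not require $A$ to be definite.

Section~\ref{sec:existing} describes earlier work, and Section~\ref{sec:main} contains the main theorem and its proof. In Section~\ref{sec:stieltjes} we sharpen the known bounds for Stieltjes functions. Section~\ref{sec:further} identifies the analytic functions for which the constant is finite and treats the exponential and inverse powers. Examples follow in Section~\ref{sec:examples} and conclusions in Section~\ref{sec:conclusions}. The facts on divided differences that we use are listed in Appendix~\ref{app}. Rounding errors are not considered.

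\section{Earlier near instance optimality results for $f(A)\vb$}\label{sec:existing}
In this section $A$ is positive definite. For $f(z)=1/z$, the vector $\vf_m$ is the conjugate gradient (CG) iterate. It minimizes the $A$-norm of the error, which gives \eqref{eq:nio} with $C=\sqrt\kappa$.

Two earlier results compare $\vf_m$ with best approximations of lower degree. For $\exp(-tA)\vb$, Druskin, Greenbaum and Knizhnerman \cite{DGK} bound the error by
\[
3t^2\|A\|^2\max_{0\le s\le t}\ \min_{p\in\Pi_{m-3}}\|\exp(-sA)\vb-p(A)\vb\|;
\]
we quote the form given in \cite[Section~2]{Schweitzer}. For a rational function with $\ell$ poles, all in $(-\infty,0]$, and for large enough $m$, Amsel, Chen, Greenbaum, Musco and Musco \cite[Theorem~4]{Amsel} obtain the bound $\ell\kappa^\ell\eps_{m-\ell+1}$. Their experiments with $A^{-\ell}\vb$ \cite[Section~4.1]{Amsel} suggest that the worst ratio grows at least like $\sqrt{\ell\kappa}$. A conjectured lower bound of order $\kappa^{\ell/2}$ is reported in \cite[Section~6]{Schweitzer}.

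Our starting point is the theorem of Schweitzer \cite[Theorems~3.1 and~4.1]{Schweitzer}. If $f(z)$ or $f(z)/z$ is a Stieltjes function, then
\begin{equation}\label{eq:schweitzer}
\|f(A)\vb-\vf_m\|\le\Bigl(1+\beta_{m+1}\frac{\lmax}{\lmin^2}\Bigr)\eps_m\le(1+\kappa^2)\,\eps_m .
\end{equation}
On the basis of experiments with $z^{\pm1/2}$, he suggested that a constant of order one might suffice. He also asked for an extension to more general $f$.

The closest work to ours is by Chen and Persson \cite{CP}. For the same functions they prove
\begin{equation}\label{eq:cp}
\|f(A)\vb-\vf_m\|\le\frac{R+1}{2\sqrt R}\,\eps_m\le\frac{\kappa+1}{2\sqrt\kappa}\,\eps_m ,
\end{equation}
where $R\in[1,\kappa]$ is determined by $f$, $\spec(A)$ and $\spec(T_m)$. They show that the last constant is best possible for $f(z)=1/z$, and hence for the class as a whole. They also give optimal constants for the class in the $A^\alpha$-norms, which we do not consider. Their work does not determine the Euclidean constant of other individual functions, such as $z^{\pm1/2}$, and it does not cover the exponential or $z^{-\ell}$ with $\ell>1$.

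\section{The exact constant for arbitrary functions}\label{sec:main}
For a set $X=\{x_0<\dots<x_m\}$ and a point $\theta\in(x_0,x_m)\setminus X$, let $f[X]$ and $f[X,\theta]$ be the divided differences of $f$ on $X$ and on $X\cup\{\theta\}$. Define
\begin{equation}\label{eq:Phi}
\Phi_f(X,\theta)=(\theta-x_0)(x_m-\theta)\left|\frac{f[X,\theta]}{f[X]}\right|^2 .
\end{equation}
If $f[X]=0$, this is read as $0$ when $f[X,\theta]=0$ and as $\infty$ otherwise.

\begin{theorem}\label{thm:main}
Let $A$ be Hermitian, let $f:[\lmin,\lmax]\to\mathbb C$ be any function, and let $m\ge1$. Then
\begin{equation}\label{eq:main}
C_m(f,A)^2=1+\max_{\substack{X\subseteq\spec(A)\\|X|=m+1}}\ \ \sup_{\theta\in(x_0,x_m)\setminus X}\Phi_f(X,\theta),
\end{equation}
where the maximum is $0$ if $A$ has at most $m$ distinct eigenvalues.
\end{theorem}

We first compute both errors when $\vb$ has exactly $m+1$ active eigenvalues. We then show that every other instance is an average of such instances and trivial ones.

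The following standard facts hold for $m<M$; see \cite{Saad} and \cite[Chapter~4]{GM}. The \emph{Ritz values}, that is, the eigenvalues $\theta_1<\dots<\theta_m$ of $T_m$, are simple. We write $\chi(z)=\prod_j(z-\theta_j)$.
\begin{itemize}
\item[(L1)] For $p\in\Pi_{m-1}$ we have $p(A)\vb=V_mp(T_m)\ve_1$. Hence $\vf_m=p(A)\vb$ for the $p\in\Pi_{m-1}$ that interpolates $f$ at the Ritz values.
\item[(L2)] $\chi$ is the only monic polynomial of degree $m$ with $\chi(A)\vb\perp\K_m(A,\vb)$. It satisfies $\chi(A)\vb=\sigma\vv_{m+1}$ with $\sigma=\beta_2\cdots\beta_{m+1}>0$.
\item[(L3)] If $M=m+1$, the Ritz values interlace the active eigenvalues $x_0<\dots<x_m$:
\begin{equation}\label{eq:interlace}
x_0<\theta_1<x_1<\dots<\theta_m<x_m .
\end{equation}
\end{itemize}
Since $\vf_m\in\K_m(A,\vb)$, we also have
\begin{equation}\label{eq:pyth}
\|f(A)\vb-\vf_m\|^2=\eps_m^2+\|\vf_m-\fopt\|^2 .
\end{equation}

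\begin{proposition}\label{prop:small}
Let the active eigenvalues of $\vb$ be $X=\{x_0<\dots<x_m\}$. Put $\pi(z)=\prod_i(z-x_i)$ and $\omega_j=-\pi(\theta_j)/\chi'(\theta_j)$. Then
\begin{equation}\label{eq:small}
\eps_m=\sigma|f[X]|,\qquad \|\vf_m-\fopt\|^2=\sigma^2\sum_{j=1}^m\omega_j\,|f[X,\theta_j]|^2 .
\end{equation}
Moreover, all $\omega_j$ are positive and
\begin{equation}\label{eq:sumone}
\sum_{j=1}^m\frac{\omega_j}{(\theta_j-x_0)(x_m-\theta_j)}=1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $g_j$ be the squared first component of a real unit eigenvector of $T_m$ for $\theta_j$. Then $\ve_1^*h(T_m)\ve_1=\sum_jg_jh(\theta_j)$ for every function $h$.

Division with remainder gives $\pi(z)=(z-\alpha)\chi(z)+q(z)$ with $\alpha\in\mathbb R$, $q\in\Pi_{m-1}$ and $q(\theta_j)=\pi(\theta_j)$. Let $\chi_j(z)=\chi(z)/(z-\theta_j)$. As $\pi(A)\vb=0$,
\[
0=(\chi_j(A)\vb)^*\pi(A)\vb=\bigl((A-\alpha I)\chi_j(A)\vb\bigr)^*\chi(A)\vb+(\chi_j(A)\vb)^*q(A)\vb .
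\]
The polynomial $(z-\alpha)\chi_j(z)$ is monic of degree $m$, so the first term equals $\sigma^2$ by (L2). By (L1), the second equals $\ve_1^*\chi_j(T_m)q(T_m)\ve_1=g_j\chi'(\theta_j)\pi(\theta_j)$. Therefore $g_j\chi'(\theta_j)\pi(\theta_j)=-\sigma^2\ne0$, and
\begin{equation}\label{eq:gauss}
\sigma^2\omega_j=g_j\,\pi(\theta_j)^2>0 .
\end{equation}

Next let $r\in\Pi_m$ interpolate $f$ on $X$. Its coefficient of $z^m$ is $f[X]$, so $r=f[X]\chi+p$ with $p\in\Pi_{m-1}$. Hence
\[
f(A)\vb=r(A)\vb=\sigma f[X]\,\vv_{m+1}+p(A)\vb .
\]
This shows that $\eps_m=\sigma|f[X]|$ and $\fopt=p(A)\vb$. By (L1) and $\chi(T_m)=0$, we have $\fopt=V_mr(T_m)\ve_1$. The interpolation error formula \eqref{eq:interr} now gives
\[
\|\vf_m-\fopt\|^2=\sum_jg_j|f(\theta_j)-r(\theta_j)|^2=\sum_jg_j\,\pi(\theta_j)^2\,|f[X,\theta_j]|^2 ,
\]
and \eqref{eq:small} follows from \eqref{eq:gauss}.

Finally, the left side of \eqref{eq:sumone} equals $\sum_j\widetilde\pi(\theta_j)/\chi'(\theta_j)$, where $\widetilde\pi(z)=\prod_{i=1}^{m-1}(z-x_i)$. This is the divided difference of a monic polynomial of degree $m-1$ on $m$ nodes, so it equals $1$.
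\end{proof}

For the lower bound we need to prescribe the Ritz values. The construction is due to Scott \cite{Scott}. A version of it, together with a divided difference formula for $\eps_m$, is used for shifted inverses in \cite[Section~3]{CP}.

\begin{lemma}\label{lem:prescribe}
Let $X=\{x_0<\dots<x_m\}\subseteq\spec(A)$, and let $\theta_1,\dots,\theta_m$ satisfy \eqref{eq:interlace}. Then some unit vector $\vb$ has active eigenvalues $X$ and Ritz values $\theta_1,\dots,\theta_m$ at step $m$.
\end{lemma}

\begin{proof}
Form $\chi$ and $\pi$ from the given numbers. Both $\chi(x_i)$ and $\pi'(x_i)$ have sign $(-1)^{m-i}$. Take unit eigenvectors $\vw_i$ for the $x_i$, and let $\vb=\sum_i\sqrt{y_i}\,\vw_i$ with $y_i=c/(\chi(x_i)\pi'(x_i))$, where $c>0$ normalizes $\vb$. For $p\in\Pi_{m-1}$,
\[
\vb^*p(A)\chi(A)\vb=c\sum_i\frac{p(x_i)}{\pi'(x_i)}=c\,p[X]=0 .
\]
The claim follows from (L2).
\end{proof}

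The Lanczos approximation depends nonlinearly on $\vb$. Once the Ritz values are fixed, however, its squared error is linear in the squared eigencomponents of $\vb$, and fixing the Ritz values imposes only $m$ linear conditions on them. This permits a Carath\'eodory argument of the kind familiar from moment problems. Sets of $m+1$ eigenvalues play a similar role in Greenbaum's worst-case analysis of CG \cite{Greenbaum}.

\begin{lemma}\label{lem:split}
Let $m<M$. There are finitely many unit vectors $\vb^{(k)}$ and weights $a_k>0$ such that
\begin{equation}\label{eq:split}
\|h(A)\vb\|^2=\sum_ka_k\|h(A)\vb^{(k)}\|^2\qquad\text{for every function }h,
\end{equation}
and each $\vb^{(k)}$ is of one of the following two types.
\begin{itemize}
\item[(a)] It has exactly $m+1$ active eigenvalues and the same Ritz values at step $m$ as $\vb$.
\item[(b)] All of its active eigenvalues are Ritz values of $\vb$ at step $m$.
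\end{itemize}
\end{lemma}

\begin{proof}
Write $\vb=\sum_{i=1}^M\sqrt{\widehat y_i}\,\vw_i$ with unit eigenvectors $\vw_i$ for the distinct active eigenvalues $\lambda_i$. By (L2), $\widehat y$ lies in the polytope
\[
P=\Bigl\{y\in[0,\infty)^M:\ \sum_iy_i=1,\quad \sum_iy_i\chi(\lambda_i)\lambda_i^j=0\ \text{ for }0\le j<m\Bigr\}.
\]
It is therefore a convex combination $\sum_ka_ky^{(k)}$ of vertices of $P$. Since $P$ is cut out of the nonnegative orthant by $m+1$ equations, each vertex has at most $m+1$ nonzero entries.

Put $\vb^{(k)}=\sum_i(y_i^{(k)})^{1/2}\vw_i$. Then \eqref{eq:split} holds, and $\chi(A)\vb^{(k)}\perp\K_m(A,\vb^{(k)})$. If $y^{(k)}$ has $m+1$ nonzero entries, (L2) gives (a). If it has fewer, $\K_m(A,\vb^{(k)})$ is invariant under $A$ and contains $\chi(A)\vb^{(k)}$. This vector must then vanish, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
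Denote the right side of \eqref{eq:main} by $1+K$.

\emph{Upper bound.} We may assume $K<\infty$ and $m<M$. Suppose first that $M=m+1$, with active eigenvalues $X$. By the definition of $K$,
\[
|f[X,\theta_j]|^2\le\frac{K\,|f[X]|^2}{(\theta_j-x_0)(x_m-\theta_j)},
\]
also when $f[X]=0$. Proposition~\ref{prop:small} gives $\|\vf_m-\fopt\|^2\le K\eps_m^2$. By \eqref{eq:pyth}, the squared Lanczos error is at most $(1+K)\eps_m^2$.

For general $M>m$, let $p\in\Pi_{m-1}$ interpolate $f$ at the Ritz values of $\vb$, and choose $q\in\Pi_{m-1}$ with $q(A)\vb=\fopt$. Each vector from Lemma~\ref{lem:split} satisfies
\[
\|(f-p)(A)\vb^{(k)}\|^2\le(1+K)\,\|(f-q)(A)\vb^{(k)}\|^2 .
\]
For type (a), this holds because $p(A)\vb^{(k)}$ is the Lanczos approximation for $\vb^{(k)}$, so that the case just treated applies. For type (b), the left side is zero. Summing with the weights $a_k$ and using \eqref{eq:split}, we get $\|f(A)\vb-\vf_m\|^2\le(1+K)\eps_m^2$.

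\emph{Lower bound.} Fix $X$ and $\theta$, say $\theta\in(x_{k-1},x_k)$. Apply Lemma~\ref{lem:prescribe} with $\theta_k=\theta$. By \eqref{eq:pyth} and \eqref{eq:small}, the resulting vector satisfies
\[
\eps_m=\sigma|f[X]|,\qquad\|f(A)\vb-\vf_m\|^2\ge\eps_m^2+\sigma^2\omega_k|f[X,\theta]|^2 .
\]
If $f[X]=0\ne f[X,\theta]$, then $C_m(f,A)=\infty$. If both vanish, there is nothing to prove. If $f[X]\ne0$, then $C_m(f,A)^2\ge1+\omega_k|f[X,\theta]/f[X]|^2$. Now let $\theta_j\uparrow x_j$ for $j<k$ and $\theta_j\downarrow x_{j-1}$ for $j>k$. Then
\[
\omega_k=-\frac{\prod_{i=0}^m(\theta-x_i)}{\prod_{j\ne k}(\theta-\theta_j)}\longrightarrow(\theta-x_0)(x_m-\theta),
\]
so $C_m(f,A)^2\ge1+\Phi_f(X,\theta)$.
\end{proof}

\begin{remark}\label{rem:ritz}
The proof gives more if the Ritz values are known. For $m<M$ and $\eps_m>0$,
\[
\frac{\|f(A)\vb-\vf_m\|^2}{\eps_m^2}\le1+\max_X\sum_{j=1}^m\omega_j\left|\frac{f[X,\theta_j]}{f[X]}\right|^2,
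\]
where $X$ runs over the subsets of $\spec(A)$ that satisfy \eqref{eq:interlace} and $\omega_j$ is formed from $X$. By Lemma~\ref{lem:prescribe}, the right side is attained by a vector with the same Ritz values. This is therefore the best bound in terms of $f$, $\spec(A)$ and $\spec(T_m)$. In particular, it is never weaker than the first bound in \eqref{eq:cp}.
\end{remark}

\section{Sharp bounds for Stieltjes and related functions}\label{sec:stieltjes}
Let $\cS$ be the class of functions
\begin{equation}\label{eq:S}
f(z)=c_0+c_1\int_{[0,\infty)}\Bigl(\frac1{z+t}-\frac1{1+t}\Bigr)\dd\mu(t),\qquad \mu\ge0,\quad\int\frac{\mathrm d\mu(t)}{(1+t)^2}<\infty,
\end{equation}
with real $c_0,c_1$. It contains every $g$ of the form \eqref{eq:stieltjes}. It contains $zg(z)$, with $c_1=-1$ and measure $t\dd\mu(t)$. It also contains $\log z$, with $c_0=0$, $c_1=-1$ and Lebesgue measure, so the logarithm needs no shift.

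The first inequality in \eqref{eq:schweitzer} uses a quantity produced by the iteration. The next theorem gives the optimal bound of this kind.

\begin{theorem}\label{thm:inst}
Let $A$ be Hermitian positive definite, $f\in\cS$ and $m<M$. Put $\gamma_m=\beta_{m+1}\|T_m^{-1}\ve_m\|$. Then
\begin{equation}\label{eq:inst}
\|f(A)\vb-\vf_m\|^2\le\eps_m^2+\gamma_m^2\,(\eps_m^2-\eps_{m+1}^2)\le(1+\gamma_m^2)\,\eps_m^2,
\end{equation}
and
\begin{equation}\label{eq:gamma}
\gamma_m\le\min\Bigl\{\frac{\beta_{m+1}}{\lmin},\ \frac{\kappa-1}{2\sqrt\kappa}\Bigr\}.
\end{equation}
For $f(z)=1/z$, the first inequality in \eqref{eq:inst} is always an equality. The factor $1+\gamma_m^2$ is the smallest one that is valid on $\cS$ and depends only on $T_m$ and $\beta_{m+1}$.
\end{theorem}

\begin{proof}
As in \cite{FGS,Schweitzer}, we write the error as an integral of errors of shifted linear systems, and we use that their residuals all point in the same direction. Let $\vd(t)=(A+tI)^{-1}\vb-V_m(T_m+tI)^{-1}\ve_1$. The method is exact for constants, so
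\[
f(A)\vb-\vf_m=c_1\int\vd(t)\dd\mu(t).
\]
If $p_t\in\Pi_{m-1}$ interpolates $1/(z+t)$ at the Ritz values, then $1-(z+t)p_t(z)=\chi(z)/\chi(-t)$. Thus (L1) and (L2) give
\begin{equation}\label{eq:res}
(A+tI)\vd(t)=\frac{\sigma}{\chi(-t)}\,\vv_{m+1}.
\end{equation}
Consequently
\[
\zeta(t):=\vv_{m+1}^*\vd(t)=\frac{\sigma}{\chi(-t)}\,\vv_{m+1}^*(A+tI)^{-1}\vv_{m+1}
\]
has sign $(-1)^m$ for all $t\ge0$. Multiply \eqref{eq:res} by $V_m^*$ and use $V_m^*A=T_mV_m^*+\beta_{m+1}\ve_m\vv_{m+1}^*$. The result is
\[
V_m^*\vd(t)=-\beta_{m+1}\,\zeta(t)\,(T_m+tI)^{-1}\ve_m .
\]
Since $T_m$ is positive definite, $\|(T_m+tI)^{-1}\ve_m\|\le\|T_m^{-1}\ve_m\|$. Hence
\[
\|\fopt-\vf_m\|=\Bigl\|c_1\int V_m^*\vd(t)\dd\mu(t)\Bigr\|\le\gamma_m\Bigl|c_1\int\zeta(t)\dd\mu(t)\Bigr|=\gamma_m\,|\vv_{m+1}^*f(A)\vb| .
\]
As $|\vv_{m+1}^*f(A)\vb|^2=\eps_m^2-\eps_{m+1}^2$, \eqref{eq:inst} follows from \eqref{eq:pyth}.

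For $f(z)=1/z$, the measure $\mu$ is a point mass at $0$, and the estimate above is an equality. Any given $T_m$ and $\beta_{m+1}$ arise from $\vb=\ve_1$ and a tridiagonal matrix of order $m+1$, which is positive definite if its last diagonal entry is large. For this instance $\eps_{m+1}=0<\eps_m$, so the factor $1+\gamma_m^2$ is attained.

The first bound in \eqref{eq:gamma} follows from $\|T_m^{-1}\|\le1/\lmin$. For the second, note that $(A-\lmin I)(\lmax I-A)\succeq0$, and that $V_m^*A^2V_m=T_m^2+\beta_{m+1}^2\ve_m\ve_m^*$ by \eqref{eq:lanczos}. Compressing the former inequality with $V_m$ gives
\[
\beta_{m+1}^2\ve_m\ve_m^*\preceq(T_m-\lmin I)(\lmax I-T_m).
\]
Multiplying by $T_m^{-1}$ on both sides and taking norms, we find
\begin{equation}\label{eq:kant}
\gamma_m^2\le\max_{\theta\in[\lmin,\lmax]}\frac{(\theta-\lmin)(\lmax-\theta)}{\theta^2}=\frac{(\kappa-1)^2}{4\kappa},
\end{equation}
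where the maximum is attained at the harmonic mean of $\lmin$ and $\lmax$.
\end{proof}

By \eqref{eq:gamma}, Theorem~\ref{thm:inst} implies \eqref{eq:schweitzer}. It also implies the bound by $(\kappa+1)/(2\sqrt\kappa)$ in \eqref{eq:cp}. Evaluating $\gamma_m$ takes one tridiagonal solve and no knowledge of the spectrum.

\begin{remark}\label{rem:minres}
Let $\vr_m^{\rm CG}$ and $\vr_m^{\rm MR}$ be the CG and MINRES residuals for $A\vx=\vb$, both started at zero. The first is a multiple of $\vv_{m+1}$. The second is its projection onto the orthogonal complement of $A\K_m(A,\vb)$ in $\K_{m+1}(A,\vb)$, which is spanned by $\vv_{m+1}-\beta_{m+1}V_mT_m^{-1}\ve_m$. Hence $\|\vr_m^{\rm CG}\|^2=(1+\gamma_m^2)\|\vr_m^{\rm MR}\|^2$, and for all $f\in\cS$,
\[
\|f(A)\vb-\vf_m\|\le\frac{\|\vr_m^{\rm CG}\|}{\|\vr_m^{\rm MR}\|}\,\eps_m .
\]
With $s_m=\|\vr_m^{\rm MR}\|/\|\vr_{m-1}^{\rm MR}\|$, it is known that $\|\vr_m^{\rm MR}\|^2=(1-s_m^2)\|\vr_m^{\rm CG}\|^2$ \cite{CG}. If $\eps_m>0$ and $q_m=\eps_{m+1}/\eps_m$, the first inequality in \eqref{eq:inst} therefore reads
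\[
\frac{\|f(A)\vb-\vf_m\|^2}{\eps_m^2}\le1+s_m^2\,\frac{1-q_m^2}{1-s_m^2}.
\]
So, whatever the condition number, the Lanczos error can exceed $\sqrt2\,\eps_m$ only when $q_m<s_m$, that is, when the optimal error is falling faster than the MINRES residual.
\end{remark}

We now turn to the worst case over $\vb$ for a single function in $\cS$.

\begin{corollary}\label{cor:fixed}
Let $f\in\cS$ be nonconstant, and let $A$ be Hermitian positive definite with more than $m$ distinct eigenvalues. Let $\mu_X$ be the probability measure proportional to $\mathrm d\mu(t)/\prod_{i=0}^m(x_i+t)$. Then
\begin{equation}\label{eq:fixed}
C_m(f,A)^2=1+\max_X\ \max_{x_0\le\theta\le x_m}(\theta-x_0)(x_m-\theta)\Bigl(\int\frac{\mathrm d\mu_X(t)}{\theta+t}\Bigr)^2 ,
\end{equation}
with $X$ as in \eqref{eq:main}. If $t_0=\min\supp\mu$ and $\kappa_0=\kappa(A+t_0I)$, then
\[
(1-\eta_m)\,\frac{\kappa_0+1}{2\sqrt{\kappa_0}}\le C_m(f,A)\le\frac{\kappa_0+1}{2\sqrt{\kappa_0}} ,
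\]
for a sequence $\eta_m\to0$ that depends only on $\mu$, $\lmin$ and $\lmax$. The upper bound is strict unless $\mu$ is a point mass.
\end{corollary}

\begin{proof}
By \eqref{eq:ddres}, $f[X,\theta]/f[X]=-\int(\theta+t)^{-1}\dd\mu_X(t)$, so \eqref{eq:fixed} is a case of Theorem~\ref{thm:main}. The integral is at most $1/(\theta+t_0)$, and strictly less unless $\mu$ is a point mass. The upper bound follows from the maximization in \eqref{eq:kant}, shifted by $t_0$.

For the lower bound, take any $X$ with $x_0=\lmin$ and $x_m=\lmax$. The measure $\mathrm d\nu=\mathrm d\mu/((\lmin+t)(\lmax+t))$ is finite, and for $\delta>0$,
\[
\mu_X\bigl([t_0+2\delta,\infty)\bigr)\le\frac{\nu([0,\infty))}{\nu([t_0,t_0+\delta])}\Bigl(\frac{\lmax+t_0+\delta}{\lmax+t_0+2\delta}\Bigr)^{m-1}.
\]
Hence the integral in \eqref{eq:fixed} tends to $1/(\theta+t_0)$ as $m\to\infty$, uniformly in $\theta$ and in the interior nodes.
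\end{proof}

For $z^{-1/2}$, $z^{1/2}$ and $\log z$ we have $t_0=0$. For each of them, $(\kappa+1)/(2\sqrt\kappa)$ is thus the best constant that depends on $\kappa$ alone. In particular, the constant of order one suggested by the experiments in \cite{Schweitzer} does not exist in the worst case, even for the functions tested there.

\section{Extension to further function classes}\label{sec:further}
For a compact interval $J$ of length $|J|>0$, let $C_m(f,J)$ be the supremum of $C_m(f,A)$ over all Hermitian $A$ with $\spec(A)\subset J$. We first decide when this number is finite.

\begin{theorem}\label{thm:char}
Let $f$ be real valued and analytic on an open interval containing $J$, and let $m\ge1$. The following are equivalent.
\begin{itemize}
\item[(i)] $C_m(f,J)<\infty$.
\item[(ii)] $C_m(f,A)<\infty$ for every Hermitian $A$ with $\spec(A)\subset J$.
\item[(iii)] $f^{(m)}\ge0$ on $J$ or $f^{(m)}\le0$ on $J$.
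\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Suppose that (iii) fails. By \eqref{eq:HG}, $f[X]$ then takes both signs on the convex set of increasing $(m+1)$-tuples in $J$, so it vanishes at some $X$. If $f[X,\theta]$ vanished for all $\theta\in(x_0,x_m)\setminus X$, then \eqref{eq:interr} and analyticity would give $f\in\Pi_{m-1}$, which is not the case. So $C_m(f,\diag(x_0,\dots,x_m))=\infty$ by Theorem~\ref{thm:main}, and (ii) fails.

Now assume (iii), say $f^{(m)}\ge0$. If $f^{(m)}\equiv0$, the method is exact. Otherwise, factoring out the zeros gives $f^{(m)}=qu$ on $J$, with a polynomial $q\ge0$ of some degree $d$ and an analytic function $u>0$. Given $X\subset J$, put $h=x_m-x_0$ and $Q=\max_{[x_0,x_m]}q$. Markov's inequality states that $h|q'|\le2d^2Q$ on $[x_0,x_m]$. Hence, by \eqref{eq:HG},
\[
h\,|f[X,\theta]|\le h\max_{[x_0,x_m]}|q'u+qu'|\le\bigl(2d^2\max_Ju+|J|\max_J|u'|\bigr)\,Q .
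\]
To bound $f[X]$ from below, consider $\int_{\Sigma_m}|p(\sum_is_i\xi_i)|\dd s$ for $0=\xi_0\le\dots\le\xi_m=1$ and $p\in\Pi_d$ with $\max_{[0,1]}|p|=1$. It is positive, because $\sum_is_i\xi_i$ takes every value in $[0,1]$. It is continuous in $(\xi,p)$, which range over a compact set, so it is at least some $c(m,d)>0$. After an affine change of variable, \eqref{eq:HG} gives $f[X]\ge c(m,d)\,Q\min_Ju$. Thus $\Phi_f(X,\theta)\le h^2|f[X,\theta]/f[X]|^2$ is bounded independently of $X$ and $\theta$, which proves (i).
\end{proof}

For quantitative bounds, put $G(z)=f[z,x_1,\dots,x_m]$. Then $f[X]=G(x_0)$ and $f[X,\theta]=(G(\theta)-G(x_0))/(\theta-x_0)$. If $f[X]\neq0$, this gives
\begin{equation}\label{eq:PhiG}
\Phi_f(X,\theta)=\frac{x_m-\theta}{\theta-x_0}\,\Bigl|1-\frac{G(\theta)}{G(x_0)}\Bigr|^2 .
\end{equation}
The bounds involve the number
\[
c_*=\max_{u>0}\frac{(1-e^{-u})^2}{u}=0.4072\ldots .
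\]
Substituting $u=\tau(\theta-x_0)$ in \eqref{eq:PhiG} shows that, for $\tau\ge0$,
\begin{equation}\label{eq:crit}
e^{-\tau(\theta-x_0)}\le\frac{G(\theta)}{G(x_0)}\le1\quad\Longrightarrow\quad\Phi_f(X,\theta)\le c_*\,\tau\,(x_m-x_0).
\end{equation}

\begin{theorem}\label{thm:smooth}
Let $f\in C^{m+1}(J)$ be real valued. Suppose that $f^{(m)}$ is monotone, has no zero, and satisfies $|f^{(m+1)}|\le\tau|f^{(m)}|$ on $J$. Then
\[
C_m(f,J)\le\sqrt{1+c_*\,\tau\,|J|}.
\]
For no $m$ can $c_*$ be replaced by a smaller number.
\end{theorem}

\begin{proof}
Replacing $f(z)$ by $\pm f(\pm z)$, and $A$ by $\pm A$ accordingly, we may assume that $f^{(m)}$ is positive and nonincreasing. Then $e^{-\tau h}f^{(m)}(y)\le f^{(m)}(y+h)\le f^{(m)}(y)$ for $h\ge0$. Passing from $G(x_0)$ to $G(\theta)$ increases the argument of $f^{(m)}$ in \eqref{eq:HG} by $s_0(\theta-x_0)\in[0,\theta-x_0]$. So \eqref{eq:crit} applies, and Theorem~\ref{thm:main} gives the bound.

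For sharpness, take $f(z)=e^{-z}$, $\tau=1$, $J=[0,L]$ and $x_i=iL/m$. For fixed $y$ and $L\to\infty$, \eqref{eq:dd} gives $G(y)=e^{-y}/\prod_{i=1}^m(y-x_i)+O(e^{-L/m})$. Hence $G(u)/G(0)\to e^{-u}$ and $\Phi_f(X,u)/L\to(1-e^{-u})^2/u$ for every $u>0$.
\end{proof}

Theorem~\ref{thm:smooth} covers all completely monotonic functions and all Bernstein functions, for $J\subset(0,\infty)$. For these, $|f^{(m)}|$ is the Laplace transform of a nonnegative measure \cite{SSV}. Unless it vanishes identically, it is positive, nonincreasing and log-convex, so one may take $\tau=|f^{(m+1)}/f^{(m)}|$ at the left endpoint of $J$.

For the exponential and for inverse powers we can determine the worst case over all steps. For $0<\xi<1$ and $L>0$, let
\[
R_\xi(L)=\frac{e^{\xi L}-1}{\xi\,(e^L-1)},\qquad\Psi(L)=\sup_{0<\xi<1}\frac{\xi}{1-\xi}\bigl(1-R_\xi(L)\bigr)^2 .
\]

\begin{theorem}\label{thm:exp}
Let $A$ be Hermitian with $\lmin<\lmax$.
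\begin{itemize}
\item[(a)] Let $f(z)=e^{-tz}$ with real $t\ne0$, and let $L=|t|(\lmax-\lmin)$. Then
\[
\max_{m\ge1}C_m(f,A)=\sqrt{1+\Psi(L)}\le\sqrt{1+c_*L},
\]
and $\Psi(L)/L\to c_*$ as $L\to\infty$.
\item[(b)] Let $A$ be positive definite and $f(z)=z^{-\ell}$ with real $\ell\ge1$. Then
\[
\max_{m\ge1}C_m(f,A)=C_1(f,A)\le\sqrt{1+c_*\,\ell\,(\kappa-1)} .
\]
The quotient of the two sides tends to $1$ as $\ell\to\infty$. If $\kappa\ge5$, then $C_1(f,A)\ge\sqrt{1+\ell(\kappa-1)/12}$ for all $\ell\ge1$.
\end{itemize}
\end{theorem}

The proof rests on the fact that the first step is the worst one for these functions.

\begin{lemma}\label{lem:logconcave}
Let $f(z)=e^{-tz}$ with $t>0$, or let $f(z)=\int_0^\infty e^{-sz}w(s)\dd s$, where $w\ge0$ is log-concave and $0<f(\lmin)<\infty$. Then $C_m(f,A)\le C_1(f,A)$ for all $m$.
\end{lemma}

\begin{proof}
Let $m\ge2$, and fix $X$ and $\theta$. By Theorem~\ref{thm:main} and \eqref{eq:PhiG}, it suffices to prove
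\begin{equation}\label{eq:goal}
\frac{f[\theta,x_m]}{f[x_0,x_m]}\le\frac{G(\theta)}{G(x_0)}\le1 .
\end{equation}
In the notation of \eqref{eq:conv}, put $E_y=k_y*k_{x_m}$ and $\rho=k_{x_1}*\dots*k_{x_{m-1}}$. Both are positive on $(0,\infty)$, and $E_y(s)=(e^{-sy}-e^{-sx_m})/(x_m-y)$. With $\xi=(x_m-\theta)/(x_m-x_0)$,
\begin{equation}\label{eq:H}
H(s):=E_\theta(s)/E_{x_0}(s)=R_\xi\bigl(s(x_m-x_0)\bigr).
\end{equation}
By Proposition~\ref{prop:R}, $H$ is decreasing with values in $(0,1)$.

If $f(z)=e^{-tz}$, then \eqref{eq:conv} gives $(-1)^mG(y)=\int_0^tE_y(s)\rho(t-s)\dd s$. So $G(\theta)/G(x_0)$ is a weighted mean of $H$ over $(0,t)$, and it lies between $H(t)$ and $1$. This is \eqref{eq:goal}.

In the second case, \eqref{eq:conv} and Tonelli's theorem give, for $y\in\{x_0,\theta\}$,
\[
-f[y,x_m]=\int_0^\infty E_y\,w\dd s,\qquad(-1)^mG(y)=\int_0^\infty E_y\,\widetilde w\dd s,
\]
where $\widetilde w(s)=\int_0^\infty w(s+r)\rho(r)\dd r$. Thus $G(\theta)/G(x_0)$ is again a mean of $H$, and so at most $1$. For $s<s'$ and $r>0$, log-concavity gives $w(s+r)w(s')\ge w(s'+r)w(s)$. Hence $\widetilde w(s)w(s')\ge\widetilde w(s')w(s)$. The middle term of \eqref{eq:goal} minus the left term is a positive multiple of
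\[
\iint_{s<s'}\bigl(H(s)-H(s')\bigr)E_{x_0}(s)E_{x_0}(s')\bigl(\widetilde w(s)w(s')-\widetilde w(s')w(s)\bigr)\dd s\dd s',
\]
which is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
(a) Replacing $A$ by $-A$ if necessary, let $t>0$. By Lemma~\ref{lem:logconcave}, the maximum occurs at $m=1$. For $X=\{x_0,x_1\}$, \eqref{eq:PhiG} and the computation in \eqref{eq:H} give $\sup_\theta\Phi_f(X,\theta)=\Psi(t(x_1-x_0))$. By Proposition~\ref{prop:R}, $\Psi$ is nondecreasing, so $C_1(f,A)^2=1+\Psi(L)$. The bound $\Psi(L)\le c_*L$ and the limit follow from Theorem~\ref{thm:smooth} and its proof with $m=1$.

(b) The function $z^{-\ell}$ is the Laplace transform of the log-concave function $s^{\ell-1}/\Gamma(\ell)$, so the maximum again occurs at $m=1$. Let $X=\{x_0,x_1\}$ and $G(z)=f[z,x_1]$. As $f$ is convex and decreasing, $0<G(\theta)/G(x_0)\le1$. Moreover,
\[
z^\ell|G(z)|=\frac{1-(z/x_1)^\ell}{x_1-z}
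\]
is the slope of a chord of the convex function $(z/x_1)^\ell$, so it is nondecreasing in $z$. Therefore $G(\theta)/G(x_0)\ge(x_0/\theta)^\ell\ge e^{-\ell(\theta-x_0)/x_0}$. The upper bound follows from \eqref{eq:crit} with $\tau=\ell/x_0$.

For the lower bounds, scale $A$ so that $\lmin=1$. Take $X=\{1,\kappa\}$ and $\theta=1+u/\ell<\kappa$. Then
\[
\Phi_f(X,\theta)=\frac{\ell(\kappa-\theta)}{u}\Bigl(1-\frac{G(\theta)}{G(1)}\Bigr)^2,\qquad\frac{G(\theta)}{G(1)}=\frac{\theta^{-\ell}-\kappa^{-\ell}}{1-\kappa^{-\ell}}\cdot\frac{\kappa-1}{\kappa-\theta}.
\]
For fixed $u>0$ and $\ell\to\infty$, we get $\Phi_f(X,\theta)/(\ell(\kappa-1))\to(1-e^{-u})^2/u$, which proves the asymptotic claim. If $\kappa\ge5$ and $u=1$, then $\theta^{-\ell}\le\frac12$ and $\kappa-\theta\ge\frac34(\kappa-1)$. So $G(\theta)/G(1)\le\frac23$ and $\Phi_f(X,\theta)\ge\ell(\kappa-1)/12$.
\end{proof}

Part (b) shows that the growth $\sqrt{\ell\kappa}$ observed in \cite{Amsel} is the true worst case, and it rules out growth like $\kappa^{\ell/2}$ for $\ell>1$. In contrast to the bounds of \cite{DGK,Amsel}, both parts compare with the best approximation of the same degree to the same vector.

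\begin{remark}
Suppose that $f$ is an integral, with respect to a positive measure, of real functions $f_s$ whose divided differences $f_s[X]$ are nonzero and share one sign. Then $f[X,\theta]/f[X]$ is a mean of the quotients $f_s[X,\theta]/f_s[X]$, so $\Phi_f\le\sup_s\Phi_{f_s}$. The upper bound in (a) therefore holds for $\varphi_k(-tz)$, $k\ge1$, where $\varphi_k(z)=\int_0^1e^{sz}(1-s)^{k-1}\dd s/(k-1)!$. The upper bound in (b) holds for the generalized Stieltjes functions $\int_{[0,\infty)}(z+t)^{-\ell}\dd\mu(t)$.
\end{remark}

\section{Examples}\label{sec:examples}
All quantities in the following examples are computed in closed form.

\begin{example}
Let $f(z)=\sqrt z$ and let $A$ be positive definite. We have $f[x,y]=1/(\sqrt x+\sqrt y)$ and
\[
f[x,y,z]=-\frac1{(\sqrt x+\sqrt y)(\sqrt x+\sqrt z)(\sqrt y+\sqrt z)} .
\]
Hence $\Phi_f(\{x,y\},\theta)=\tanh(\frac14\log\frac\theta x)\tanh(\frac14\log\frac y\theta)$. Since $\log\tanh$ is concave, this is largest at $\theta=\sqrt{xy}$, and
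\[
C_1(f,A)^2=1+\Bigl(\frac{\kappa^{1/4}-1}{\kappa^{1/4}+1}\Bigr)^2<2 .
\]
One step later the constant is unbounded in $\kappa$. For $A=\diag(1,4,\kappa)$ with $\kappa>16$ we have $0<G(16)/G(1)\le\frac12$, so \eqref{eq:PhiG} gives $C_2(f,A)^2\ge1+(\kappa-16)/60$. For $z^{-1/2}$ this happens at the first step: $A=\diag(1,\kappa)$ with $\kappa>4$ and $\theta=4$ give $C_1^2\ge1+(\kappa-4)/12$ in the same way.
\end{example}

\begin{example}
Let $A=\operatorname{tridiag}(1,2,1)$ be of order $n$, and let $\vb=\ve_1$ and $m<n$. Here $\kappa=\cot^2\frac{\pi}{2(n+1)}$. Both constants in \eqref{eq:schweitzer} are of order $n^4$, and the last constant in \eqref{eq:cp} is $1/\sin\frac\pi{n+1}\approx n/\pi$.

The matrix $T_m$ is the leading block of $A$, $\beta_{m+1}=1$, and the $k$th entry of $T_m^{-1}\ve_m$ is $\pm k/(m+1)$. So $\gamma_m^2<m/3$, and Theorem~\ref{thm:inst} gives the constant $\sqrt{1+m/3}$ for all $f\in\cS$, independently of $n$.

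For $f(z)=1/z$, the $k$th entry of $A^{-1}\vb$ is $\pm(n+1-k)/(n+1)$, which gives $1-\eps_{m+1}^2/\eps_m^2<3/(n-m)$. The first inequality in \eqref{eq:inst} then bounds the ratio of the errors by $\sqrt{n/(n-m)}$. This is at most $\sqrt2$ for $m\le n/2$.
\end{example}

\begin{example}
Theorem~\ref{thm:exp}(a) does not extend to imaginary $t$. For $f(z)=e^{iz}$ and $A=\diag(0,2\pi)$ we have $f[0,2\pi]=0$, and $C_1(f,A)=\infty$. Indeed, $\vb=(1,1)^T/\sqrt2$ gives $f(A)\vb=\vb$ and $\eps_1=0$, whereas $\vf_1=-\vb$.
\end{example}

\section{Conclusions}\label{sec:conclusions}
In the Euclidean norm, the worst-case ratio between the Lanczos error and the optimal Krylov error is given exactly by \eqref{eq:main}, for every function, Hermitian matrix and step. For real analytic functions, near instance optimality on an interval depends only on whether one derivative keeps its sign. The constant is of order $\sqrt{t(\lmax-\lmin)}$ for the exponential and $\sqrt{\ell\kappa}$ for inverse powers, when these quantities are large. For Stieltjes functions, the loss on a given instance is at most the ratio of the CG and MINRES residual norms.

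Lemma~\ref{lem:split} applies equally to any norm induced by a positive function of $A$, so in those norms too the worst case involves only $m+1$ eigenvalues. We have not obtained a closed formula like \eqref{eq:main} in that generality. Block methods, non-Hermitian matrices and finite precision are also outside the scope of our results.

\appendix
\section{Divided differences and an auxiliary function}\label{app}
We recall some standard formulas; see \cite{deBoor}. For distinct nodes,
\begin{equation}\label{eq:dd}
f[y_0,\dots,y_k]=\sum_{i=0}^k\frac{f(y_i)}{\prod_{j\ne i}(y_i-y_j)} .
\end{equation}
This is the coefficient of $z^k$ in the polynomial $r\in\Pi_k$ that interpolates $f$ at the nodes. At any other point $z$,
\begin{equation}\label{eq:interr}
f(z)-r(z)=f[y_0,\dots,y_k,z]\prod_{i=0}^k(z-y_i).
\end{equation}
For $f(z)=1/(z+t)$,
\begin{equation}\label{eq:ddres}
f[y_0,\dots,y_k]=\frac{(-1)^k}{\prod_{i=0}^k(y_i+t)} .
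\end{equation}
For $f\in C^k$, the Hermite--Genocchi formula states that
\begin{equation}\label{eq:HG}
f[y_0,\dots,y_k]=\int_{\Sigma_k}f^{(k)}(s_0y_0+\dots+s_ky_k)\dd s .
\end{equation}
Here $\Sigma_k=\{s\in[0,1]^{k+1}:\sum_is_i=1\}$ carries the measure $\mathrm ds_1\cdots\mathrm ds_k$, of total mass $1/k!$.

Let $k_y(s)=e^{-sy}$ and $(g*h)(s)=\int_0^sg(r)h(s-r)\dd r$. For $f(z)=e^{-sz}$ with $s>0$, rescaling the simplex in \eqref{eq:HG} by $s$ gives
\begin{equation}\label{eq:conv}
(-1)^jf[y_0,\dots,y_j]=(k_{y_0}*\dots*k_{y_j})(s).
\end{equation}

\begin{proposition}\label{prop:R}
For $0<\xi<1$, the function $R_\xi$ is decreasing on $(0,\infty)$ with values in $(0,1)$.
\end{proposition}

\begin{proof}
The function $\psi(u)=u/(1-e^{-u})$ is increasing, since $1/\psi(u)=\int_0^1e^{-us}\dd s$. Differentiation gives $L\,R_\xi'(L)/R_\xi(L)=\psi(\xi L)-\psi(L)<0$. Also $R_\xi>0$, and $R_\xi(L)\to1$ as $L\downarrow0$.
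\end{proof}

\end{document}
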